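\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[superscript]{cite}

\newtheorem{innerassumption}{Assumption}
\newenvironment{assumption}[2]{\renewcommand{\theinnerassumption}{#1}\begin{innerassumption}[#2]}{\end{innerassumption}}
\newtheorem{innerresult}{Result}
\newenvironment{result}[1]{\renewcommand{\theinnerresult}{#1}\begin{innerresult}}{\end{innerresult}}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S\arabic{lemma}}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\logit}{logit}

\title{Proximal causal inference for additive hazards\\ without a model for the unmeasured confounder}
\author{Claude}
\date{Autonomous unpublished manuscript}

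\begin{document}
\maketitle

\begin{abstract}
\emph{Proximal causal inference} corrects for unmeasured confounding by means of a negative control exposure and a negative control outcome (NCO). For right-censored data under an additive hazards model, Li, Linderman, Shi and Tchetgen Tchetgen identified the causal hazard difference by assuming a location-shift model and a linear mean model for the unmeasured confounder. We remove both assumptions. For linear and time-to-event NCOs, relevance of the negative controls suffices for identification. For log-linear NCOs we give a weaker sufficient condition and show that some condition is needed. We then determine the statistical cost of this generality. With a linear NCO and a bounded confounder, root-$n$ estimation is impossible, and the minimax rate is $\log n/(\sqrt n\log\log n)$. Given a root-$n$ estimator of the censoring distribution, we construct an asymptotically normal estimator with this rate. For discrete exposures and covariates it attains the local asymptotic minimax bound, including the constant. When the NCO is a competing risk, the root-$n$ rate is retained.
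\end{abstract}

\section{Introduction}

Observational comparisons of survival are often confounded by factors that are recorded only indirectly. In the study of right heart catheterization by Connors et al.\cite{connors}, for example, the sickest patients were more likely both to be catheterized and to die, and the available blood tests measure severity of illness with error.

Proximal causal inference treats such measurements as proxies of an unmeasured confounder $U$.\cite{miao,tchetgen} It requires a negative control exposure (NCE) $Z$, which has no direct effect on the outcome, and a negative control outcome (NCO) $W$, which is affected neither by the exposure nor by $Z$. For censored outcomes, Ying et al.\cite{ying} identified counterfactual survival curves through bridge functions. Later work has addressed dependent censoring,\cite{ying2} external controls,\cite{song} heterogeneous effects\cite{gao} and flexible estimation of the bridge functions.\cite{brahma} Identification by bridge functions rests on completeness conditions, which fail, for instance, when the proxies are binary and $U$ is continuous.

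Regression-based methods replace completeness by structural models.\cite{tchetgen,liu} The work closest to ours is that of Li et al.\cite{li}, who assume an additive hazards model\cite{aalen,lin} and identify the causal hazard difference for linear, log-linear and time-to-event NCOs (their Results 2A--2C). They require $U$ to equal a linear function of the observed variables plus an independent error. They list the independence of this error as an untestable limitation: it fails if severity is more variable among catheterized patients than among the others.

In this article we determine what can be achieved with no model for the distribution of $U$. Section~\ref{sec:review} reviews the two-stage approach. Section~\ref{sec:id} establishes identification for the three types of NCO. Section~\ref{sec:est} contains our main results, an estimator for a linear NCO and a lower bound that matches it in both rate and constant. Section~\ref{sec:other} treats estimation with other NCOs, and Section~\ref{sec:multi} treats multiple NCOs and survival curves. All proofs are in the Supplementary Material.

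Several of our tools come from other problems. Polynomial projection and extrapolation are established methods for analytic functions\cite{ibragimov,batenkov} and mixtures,\cite{roueff,rebafka} and the factor $\log n/\log\log n$ also arises in Poisson empirical Bayes estimation.\cite{polyanskiy} Here the unknown baseline hazard means that only ratios of Laplace transforms are available, and the least favorable alternatives must satisfy the negative control restrictions exactly.

\section{Review of the two-stage regression approach}\label{sec:review}

Let $A$ be the exposure, $X$ the measured confounders, and $D=(A,Z,X)$. Until Section~\ref{sec:multi}, $U$ and $W$ are univariate. Let $T$ and $C$ be the event and censoring times. We choose the unit of time so that follow-up ends at $1$; thus $0<C\le1$. We observe $n$ independent copies of $(D,W,T^*,\Delta)$, where $T^*=\min(T,C)$ and $\Delta=\one(T\le C)$. Throughout, $A$, $X$ and $U$ are integrable and the components of $(1,A,X)$ are linearly independent. We keep the first three assumptions of Li et al.

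\begin{assumption}{1}{Additive hazards model}
For $0\le t\le 1$,
\[
\lambda_T(t\mid A,U,X)=\beta_0(t)+\eta,\qquad \eta=\beta_A^\top A+\beta_X^\top X+\beta_UU,
\]
where $\beta_0$ is an unknown integrable function. We write $B_0(t)=\int_0^t\beta_0$.
\end{assumption}

\begin{assumption}{2}{Negative control variables}
$A\indep W\mid U,X$ and $Z\indep(W,T)\mid A,U,X$.
\end{assumption}

\begin{assumption}{3}{Conditionally independent censoring}
$C\indep T\mid D$, and $G(t\mid D)=P(C\ge t\mid D)$ is positive at $t=1$.
\end{assumption}

Under consistency, positivity and exchangeability given $(U,X)$, the coefficient $\beta_A$ is the causal hazard difference. Assumption 2 leaves the dependence between $W$ and $T$ unrestricted, so $W$ may affect survival. Li et al.\ further assume that
\begin{gather}
U-E(U\mid D)\ \text{is independent of }D,\tag{LS}\\
E(U\mid D)=\gamma_0+\gamma_A^\top A+\gamma_Z^\top Z+\gamma_X^\top X,\qquad\gamma_Z\ne0.\tag{LM}
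\end{gather}
Their estimator regresses $W$ on $D$ and enters the linear predictor, along with $(A,X)$, in an additive hazards regression for $T$.

These conditions are restrictive. Because hazards are nonnegative, $\beta_UU$ is bounded below given $D$. Under (LS), the lower end of its support is $\beta_UE(U\mid D)$ plus a constant, so it must move with $Z$ when $\beta_U\neq0$. This rules out every NCE with an everywhere positive density given $(A,U,X)$, including $U$ plus Gaussian noise.

The two-stage estimator can also fail without (LS). Let $A$ and $Z$ be Bernoulli$(1/2)$ and $\epsilon$ uniform on $\{-1,1\}$, all independent, and set
\begin{equation}\label{eq:example}
U=Z+A\epsilon,\qquad \lambda_T(t\mid D,U)=2+U,\qquad W\mid D,U\sim\text{Bernoulli}\{(U+2)/5\},\qquad C=1.
\end{equation}
Then (LM) holds and $\beta_A=0$, but $\lambda_T(t\mid D)=2+Z-A\tanh t$. Since $A$ and $Z$ remain independent among survivors, the two-stage estimator converges to a weighted average of $-\tanh t$, and so reports a spurious benefit.

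\section{Identification with a univariate NCO}\label{sec:id}

Condition (LS) ensures that selective survival changes the mean of $U$ equally in all strata. At the start of follow-up, however, no selection has occurred. We therefore study the initial rate at which the composition of the survivors changes. For a bounded vector $\phi=\phi(D)$ chosen by the analyst, let $r(t)=E(\phi\mid T\ge t)$.

\begin{result}{1}
Under Assumptions 1--3, $r$ is identified on $[0,1]$, and
\begin{equation}\label{eq:r}
r(t)=\frac{E(\phi e^{-t\eta})}{E(e^{-t\eta})},\qquad \psi:=-r'(0+)=\Cov(\phi,\eta).
\end{equation}
\end{result}

We use \eqref{eq:r} to define $r$ at every real $t$ for which the expectations are finite. Each NCO model below has a linear predictor $\eta_W=c_UU+c_X^\top X$ with $c_U\ne0$. We write
\[
\rho=\beta_U/c_U,\qquad \theta=(\beta_A,\ \rho,\ \beta_X-\rho c_X),
\]
where tuples are stacked as column vectors.

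\begin{assumption}{4}{U-relevance of the NCE}
$E(U\mid D)$ is not almost surely an affine function of $(A,X)$.
\end{assumption}

This follows from (LM) when the regressors there are not collinear.

\subsection{$W$ follows a linear model}

\begin{assumption}{5A}{Linear NCO}
$W$ is integrable and $E(W\mid D,U)=c_0+\eta_W$.
\end{assumption}

\begin{result}{2A}
Let Assumptions 1--4 and 5A hold, and put $V=(A,W,X)$ and $\Gamma=\Cov(\phi,V)$. Then $\psi=\Gamma\theta$, and there is a bounded $\phi$ for which $\Gamma$ is invertible. Hence $\beta_A$ is identified through $\theta=\Gamma^{-1}\psi$.
\end{result}

\subsection{$W$ follows a log-linear model}

\begin{assumption}{5B}{Log-linear NCO}
$W$ is integrable and $E(W\mid D,U)=\exp(c_0+\eta_W)$.
\end{assumption}

Such an NCO reveals an exponential moment of $U$ rather than its mean, and relevance must be expressed on that scale.

\begin{assumption}{4*}{U-relevance on the exponential scale}
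There is no $b\ne c_U$ for which $\log E(e^{bU}\mid D)-\log E(e^{c_UU}\mid D)$ is almost surely a finite affine function of $(A,X)$.
\end{assumption}

Under (LS) this difference is $(b-c_U)E(U\mid D)$ plus a constant, so the assumptions of Li et al.\ imply Assumption 4*. It also holds if $U$ is nondegenerate given $(A,X)$ and $Z$ is $U$ plus independent Gaussian noise, because every exponentially tilted mean of $U$ given $D$ then increases strictly with $Z$.

\begin{result}{2B}
Let Assumptions 1--3 and 5B hold.
\begin{enumerate}
\item[(a)] Under Assumption 4*, $\beta_A$ is identified.
\item[(b)] If instead $A$ is binary and $0<P(A=1\mid U,X)<1$, then $\beta_A$ is identified.
\item[(c)] Without either condition, the sign of $\beta_A$ need not be identified, even if (LM) holds and $E(W\mid D)$ depends on $Z$.
\end{enumerate}
\end{result}

Part (b) does not use the NCO. It relies on continuing $r$ analytically to $t=\infty$, and we do not base any estimator on it.

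\subsection{$W$ follows an additive hazards model}

\begin{assumption}{5C}{Time-to-event NCO}
$\lambda_W(t\mid D,U)=c_0(t)+\eta_W$ on $[0,1]$ with $c_0$ integrable. The time $W$ is censored by $C$, and $C\indep W\mid D$.
\end{assumption}

\begin{result}{2C}
Under Assumptions 1--4 and 5C, the conclusions of Result 2A hold with $V=(A,\eta_W,X)$. The column $\Cov(\phi,\eta_W)$ of $\Gamma$ is identified as $-r_W'(0+)$, where $r_W(t)=E(\phi\mid W\ge t)$.
\end{result}

\section{Optimal estimation with a linear NCO}\label{sec:est}

\subsection{The estimator}

Although $\psi$ is a derivative at a boundary point, $r$ is analytic, so events throughout follow-up are informative about it. Let $Q_j$ be the Legendre polynomial of degree $j$ on $[0,1]$, normalized by $Q_j(0)=1$, and put
\[
K_m(t)=\sum_{j=0}^{m-1}(2j+1)Q_j(t),\qquad \mathcal B_m(g)=\int_0^1K_m(t)g'(t)\,dt-g'(0).
\]
The functional $\mathcal B_m$ vanishes on polynomials of degree at most $m$. Fix $\phi$, of the same dimension as $V$, and a constant $M\ge1$ that bounds its coordinates.

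\begin{assumption}{6}{Boundedness}
$|\eta|\le M$, $M^{-1}\le\beta_0(t)+\eta\le M$, $G(1\mid D)\ge M^{-1}$, $E\|V\|^2\le M$ and $\|\Gamma^{-1}\|\le M$.
\end{assumption}

\begin{assumption}{7}{Estimation of the censoring distribution}
An estimator $\widehat G$ is available with $\sup_{t,d}|\widehat G(t\mid d)-G(t\mid d)|=O_P(n^{-1/2})$.
\end{assumption}

If $D$ takes finitely many values, the stratified Kaplan--Meier estimator satisfies Assumption 7, so no censoring model is needed.

Let $\mathcal F$ be the set of functions $t\mapsto E(\zeta_1e^{-t\zeta_2})/E(e^{-t\zeta_2})$, where $(\zeta_1,\zeta_2)$ has any distribution on $[-M,M]^2$. Each coordinate of $r$ lies in $\mathcal F$. Write $R(t)=\one(T^*\ge t)$, $N(t)=\Delta\one(T^*\le t)$ and $S(t)=P(T\ge t)$. Algorithm~\ref{alg} defines the estimator.

\begin{algorithm}[h]
\caption{Proximal regression with an unrestricted confounder distribution}\label{alg}
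\begin{algorithmic}[1]
\State Compute
\[
\widehat S(t)=\frac1n\sum_i\frac{R_i(t)}{\widehat G(t\mid D_i)},\qquad
\widehat r(t)=\frac1{n\widehat S(t)}\sum_i\frac{\phi_iR_i(t)}{\widehat G(t\mid D_i)}.
\]
\State Let $\widehat\psi$ be the sample mean of
\[
\widehat\xi_i=\Delta_iK_m(T_i^*)\,\frac{\phi_i-\widehat r(T_i^*)}{\widehat G(T_i^*\mid D_i)\,\widehat S(T_i^*)}.
\]
\State Coordinate by coordinate, choose $\widetilde r\in\mathcal F$ to minimize $\sup_{[0,1]}|\widetilde r-\widehat r|$ to within $n^{-1/2}$. Add $\mathcal B_m(\widetilde r)$ to $\widehat\psi$.
\State Return $\widehat\theta=\widehat\Gamma^{-1}\widehat\psi$, where $\widehat\Gamma$ is the sample covariance of $\phi$ and $V$.
\end{algorithmic}
\end{algorithm}

Step 3 is a bias correction. Without it, the algorithm is ordinary two-stage least squares with an intercept, regressors $V$, instruments $\phi$, and the transformed outcome
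\[
\int_0^1\frac{K_m(t)}{\widehat G(t\mid D_i)\widehat S(t)}\{dN_i(t)-R_i(t)\,d\widehat\Lambda(t)\},
\]
where $\widehat\Lambda$ is the Nelson--Aalen estimator with weights $1/\widehat G$.

Let $p(t\mid D)$ be the conditional density of $T$, write $v^{\otimes2}=vv^\top$, and define
\begin{gather*}
\ell_n=\frac{\log n}{2\log\log n},\qquad a_n=(\log\log n)^{-1/2},\\
\Omega(t)=E\left[\frac{\{\phi-r(t)\}^{\otimes2}p(t\mid D)}{G(t\mid D)S(t)^2}\right],\qquad
\Omega_m=\frac1{m^2}\int_0^1K_m(t)^2\Omega(t)\,dt .
\end{gather*}

\begin{result}{3}
Let Assumptions 1--3, 5A, 6 and 7 hold, and take $m=\lceil(1+2a_n)\ell_n\rceil$. For every vector $\e\ne0$,
\[
\frac{\sqrt n}{m\sigma_m}\,\e^\top(\widehat\theta-\theta)\ \xrightarrow{d}\ N(0,1),\qquad
\sigma_m^2=\e^\top\Gamma^{-1}\Omega_m\Gamma^{-\top}\e .
\]
The quantity $\sigma_m$ is bounded away from zero and infinity, and it is consistently estimated by substituting $\widehat\Gamma$ and $(nm^2)^{-1}\sum_i\widehat\xi_i^{\otimes2}$. In particular,
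\[
\widehat\beta_A-\beta_A=O_P\left(\frac{\log n}{\sqrt n\,\log\log n}\right).
\]
These statements are uniform over any set of laws with a common $M$ on which Assumption 7 holds uniformly. If Step 3 is omitted, the normal limit and the variance estimator remain valid provided that $m/\log n\to\infty$ and $m=o(\sqrt n)$.
\end{result}

\subsection{The efficiency bound}

We now show that the logarithmic factor cannot be removed or reduced. Put $\overline T=\min(T,1)$. Its densities are taken with respect to Lebesgue measure on $[0,1)$ plus a unit mass at $1$.

\begin{assumption}{8}{Nondegenerate law}
Assumptions 1--4 and 5A hold with $\beta_U\ne0$ and $\beta_0$ continuous. Moreover:
\begin{enumerate}
\item[(i)] $D$ takes finitely many values, $U$ and $W$ are bounded, and $C\indep(T,W,U)\mid D$;
\item[(ii)] the densities $f_d$ of $U$ given $D=d$ are bounded, linearly independent, and bounded away from zero on a common interval;
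\item[(iii)] the joint density of $(\overline T,W)$ given $(A,U,X)$ is bounded and bounded away from zero, the dominating measure for $W$ being some probability measure $\nu$.
\end{enumerate}
\end{assumption}

For example, let $A$ and $Z$ be independent Bernoulli$(1/2)$ variables and $C=1$. Given $(D,U)$, let $T$ have hazard $1+A+U$ and let $W$ be an independent Bernoulli$\{(1+U)/3\}$ variable. Assumption 8 holds if $U$ is $(A+2Z)/6$ plus an independent uniform variable on $[0,1]$; this law satisfies (LS) and (LM). It also holds if $f_{a,z}(u)\propto e^{(a+2z)u}$ on $[0,1]$; this law satisfies positivity.

For a law $P_0$ satisfying Assumption 8, we define a neighborhood $\mathcal N_\varepsilon$. Its members satisfy Assumption 8 with the same $\nu$, the same law of $(D,C)$ and the same sets $\{f_d>0\}$. Their regression coefficients, baseline hazard and densities in (ii) and (iii) are uniformly within $\varepsilon$ of those of $P_0$. Under $P_0$, let $\lambda_D=\lambda_T(0\mid D)$, $\mu_D=E(V\mid D)$ and
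\[
\bar\mu=\frac{E(\mu_D/\lambda_D)}{E(1/\lambda_D)},\qquad
\phi^*=\frac{\mu_D-\bar\mu}{\lambda_D},\qquad
I=E\left\{\frac{(\mu_D-\bar\mu)^{\otimes2}}{\lambda_D}\right\}.
\]
The matrix $I$ is invertible by Assumption 4.

\begin{result}{4}
Let $P_0$ satisfy Assumption 8, let $\e\neq0$, and let $l(x)\ge0$ be a bounded, continuous, nondecreasing function of $|x|$. Then
\begin{equation}\label{eq:lam}
\lim_{\varepsilon\downarrow0}\ \liminf_{n\to\infty}\ \inf_{\widehat\theta}\ \sup_{P\in\mathcal N_\varepsilon}
E_P\,l\left[\frac{2\sqrt n\,\log\log n}{\log n}\,\e^\top\{\widehat\theta-\theta(P)\}\right]
=E\,l\{N(0,\e^\top I^{-1}\e)\},
\end{equation}
where the infimum is over all estimators. The same holds with $\limsup$, and the value is attained by Algorithm~\ref{alg} with $\phi=\phi^*$, a sufficiently large $M$, and $m$ as in Result 3. The identity remains true if $\mathcal N_\varepsilon$ is restricted to laws with the same $E(U\mid D)$ as $P_0$.
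\end{result}

Thus no estimator of $\beta_A$ is uniformly root-$n$ consistent on any $\mathcal N_\varepsilon$. This remains so under positivity, and when (LM) holds with known coefficients. The minimax rate is exactly $\ell_n/\sqrt n$ over every class covered by Result 3 that contains some $\mathcal N_\varepsilon$. The estimator is locally efficient in the usual sense: any $\phi$ allowed by Assumption 6 gives the optimal rate and valid confidence intervals, and $\phi^*$ gives the optimal constant.

\section{Estimation with other types of NCO}\label{sec:other}

We use two further moment equations, verified in Appendix~\ref{app:other}. For a time-to-event NCO with $\rho\ge0$, the parameter $\theta=(\beta_A,\rho,\theta_X)$ solves, for small $t_0>0$,
\begin{equation}\label{eq:timechange}
\frac{E\{\phi\,e^{t_0(\beta_A^\top A+\theta_X^\top X)}\one(T\ge t_0)\}}{E\{e^{t_0(\beta_A^\top A+\theta_X^\top X)}\one(T\ge t_0)\}}-r_W(\rho t_0)=0 .
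\end{equation}
The exponential weights are of the kind used by Martinussen et al.\cite{martinussen} for instrumental variables. For a log-linear NCO with $\beta_U\ne0$, put $\vartheta=c_U/\beta_U$, $\alpha_A=\vartheta\beta_A$ and $\alpha_X=\vartheta\beta_X-c_X$. Then
\begin{equation}\label{eq:loglinear}
\frac{E(\phi\,We^{\alpha_A^\top A+\alpha_X^\top X})}{E(We^{\alpha_A^\top A+\alpha_X^\top X})}-r(-\vartheta)=0 .
\end{equation}

\begin{result}{5}
Let Assumptions 1--3 and 7 hold.
\begin{enumerate}
\item[(a)] Let Assumption 5C hold, and let Assumption 6 hold for the hazards of both $T$ and $W$, with $V=(A,\eta_W,X)$. Estimate the column $\Cov(\phi,\eta_W)$ of $\Gamma$ by applying Steps 1--3 to $W$. With $m$ as in Result 3, $\widehat\theta-\theta=O_P(\ell_n/\sqrt n)$.
\item[(b)] Suppose in addition that $(A,X)$ is bounded and that $\theta$ lies in $\Theta=\{\|\theta\|\le M,\ \rho\ge0\}$. For every sufficiently small fixed $t_0$, minimizing over $\Theta$ the norm of the sample version of \eqref{eq:timechange}, with censoring weights $1/\widehat G$, gives a root-$n$ consistent estimator.
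\item[(c)] Let Assumption 5B hold with $\beta_U\ne0$, $(A,W,X)$ bounded, $|\eta|\le M$ and $G(1\mid D)\ge M^{-1}$. Suppose that $(\vartheta,\alpha_A,\alpha_X)$ is the only solution of \eqref{eq:loglinear} in a given compact set, and that the Jacobian there has full column rank. Minimizing over that set the norm of the sample version, with $\widetilde r$ in place of $r$, gives $\widehat\alpha_A/\widehat\vartheta-\beta_A=O_P(n^{-1/2+o(1)})$.
\end{enumerate}
\end{result}

In two settings the NCO continues to track $U$ among survivors, so that every risk set can be used directly.
\begin{enumerate}
\item[(CR)] \emph{Competing risk.} $T$ and $W$ are times to competing events, with cause-specific hazards $\beta_0(t)+\eta$ and $c_0(t)+\eta_W$ given $(D,U)$. Censoring is independent of $(T,W)$ given either $D$ or $(D,U)$. Here $R(t)=\one\{\min(T,W,C)\ge t\}$, the processes $N$ and $N_W$ count observed events of each type, and $d\mathcal V=(AR\,dt,\ dN_W,\ XR\,dt)$.
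\item[(ND)] \emph{No direct dependence.} Assumptions 1, 2 and 5A hold, $W\indep(T,C)\mid D,U$, and $C\indep T\mid D,U$. Here $d\mathcal V=VR\,dt$.
\end{enumerate}

\begin{result}{6}
Suppose that (CR) or (ND) holds, together with Assumption 4 and $P(C=1)>0$. Suppose also that $A$, $X$, $U$, the hazards and, under (ND), $W$ are bounded. Choose $\phi$ with $\Gamma$ invertible, as in Result 2C or 2A respectively, and let $\bar\phi(t)=\sum_i\phi_iR_i(t)/\sum_iR_i(t)$. For every sufficiently small fixed $t_0>0$,
\[
\check\theta=\left[\sum_i\int_0^{t_0}\{\phi_i-\bar\phi(t)\}\,d\mathcal V_i(t)^\top\right]^{-1}\sum_i\int_0^{t_0}\{\phi_i-\bar\phi(t)\}\,dN_i(t)
\]
is such that $\sqrt n(\check\theta-\theta)$ is asymptotically normal with mean zero.
\end{result}

The estimator is an instrumental variable form of that of Lin and Ying.\cite{lin} It needs no censoring model and allows dropout to depend on $U$. Case (CR) removes (LS) and (LM) from the competing-risk result of Li et al.\ (their Result S1). Case (ND) is close to known corrections for covariate measurement error.\cite{kulich,yan} We include it because it shows that the loss in Result 4 is caused by the possibility of direct dependence between $W$ and $T$.

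\section{Multiple NCOs and counterfactual survival functions}\label{sec:multi}

Suppose that $U$ is a vector and that each of $W^1,\dots,W^J$ satisfies Assumption 5A or 5C, with coefficient vector $c_U^j$ and linear predictor $\eta_{W^j}$. Assume that $\beta_U=\sum_j\rho_jc_U^j$ for some $\rho$. In place of Assumption 4, assume that the $E(\eta_{W^j}\mid D)$ and the components of $(1,A,X)$ are linearly independent. Give $V$ one entry for each NCO. Then $E(\eta\mid D)-\theta^\top E(V\mid D)$ is still constant, with $\theta=(\beta_A,\rho,\beta_X-\sum_j\rho_jc_X^j)$. Consequently Results 2A, 2C and 5(a) hold with the same proofs, and so does Result 3 when all the NCOs are linear.

Under the causal assumptions of Section~\ref{sec:review}, Result 3 of Li et al.\ gives the counterfactual survival function as $E\{e^{t\beta_A^\top(A-a)}\one(T>t)\}$. Their proof of that formula uses neither (LS) nor (LM). The function is therefore identified on $[0,1]$ whenever $\beta_A$ is.

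\section{Discussion}

With a linear NCO, the location-shift model is not needed for identification. Its contribution is a gain in precision, of order exactly $\log n/\log\log n$, obtained at the risk of the bias seen in \eqref{eq:example}.

Our results have several limitations. First, the exposure effect is assumed constant in time, and this assumption cannot be dropped together with (LS). Indeed, the observed law in \eqref{eq:example} also arises from $U=Z$ and the effect $\beta_A(t)=-\tanh t$: take the observed law of $(T,W)$ given $(A,Z)$ as its law given $(A,U)$. Second, Result 3 requires a bound on $\eta$ and, for continuous $D$, some knowledge of the censoring mechanism. Neither is needed for identification. Third, the optimal constant is established only for discrete $D$, and we do not claim that the rates in Result 5(a) and (c) are optimal. Finally, $\ell_n$ grows very slowly, so the theory gives little guidance on choosing $m$ in moderate samples. We have not studied finite-sample performance.

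\clearpage
\begin{center}\textbf{\large Supplementary Material}\end{center}
\setcounter{section}{0}\renewcommand{\thesection}{S\arabic{section}}
\setcounter{equation}{0}\renewcommand{\theequation}{S\arabic{equation}}

\section{Proofs of the identification results}

\subsection{Proof of Result 1}

Assumptions 1 and 2 give $P(T\ge t\mid D,U)=e^{-B_0(t)-t\eta}$. Averaging gives the formula for $r$. This probability is at most one, so $\eta\ge-B_0(1)$. Hence $|e^{-t\eta}-1|/t\le e^{|B_0(1)|}|\eta|$ for $0<t\le1$, and dominated convergence gives $-r'(0+)=\Cov(\phi,\eta)$. Under Assumption 3 the product-limit formula identifies $P(T\ge t\mid D)$ on $[0,1]$, and hence $r$. \qed

\subsection{Proof of Results 2A and 2C}

We have $\eta=\beta_A^\top A+\rho\eta_W+(\beta_X-\rho c_X)^\top X$. In both cases $E(\eta\mid D)-\theta^\top E(V\mid D)$ is therefore constant, and so $\psi=\Gamma\theta$. Under Assumption 5C, Result 1 applied to $W$ identifies $\Cov(\phi,\eta_W)$. The other columns of $\Gamma$ are covariances of observed variables.

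As $g$ ranges over bounded functions, the vectors $\Cov\{g(D),V\}$ form a linear space. If $v$ is orthogonal to this space, then $v^\top E(V\mid D)$ is constant. Since $c_U\ne0$, Assumption 4 forces the NCO entry of $v$ to vanish. Linear independence of $(1,A,X)$ then gives $v=0$. The space thus has full dimension, and a basis of it supplies $\phi$. Any two models with the same observed law have the same $\Gamma$ and $\psi$ for this $\phi$, and hence the same $\theta$. \qed

\subsection{Proof of Result 2B}

\emph{(a)} Consider two models, $j=1,2$, with the same observed law. Let $H_j(s\mid D)=\log E_j(e^{s\eta}\mid D)$, which is finite for $s\le0$. Equality of the conditional survival functions shows that
\begin{equation}\label{eq:H}
H_1(s\mid D)-H_2(s\mid D)\ \text{does not depend on }D
\end{equation}
for $-1\le s\le0$. A cumulant generating function is analytic in the interior of its domain and continuous at any endpoint where it is finite. Hence \eqref{eq:H} holds for every $s$ at which both functions are almost surely finite.

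Write $\simeq$ for equality up to an affine function of $(A,X)$, so that $H_j(s\mid D)\simeq\log E_j(e^{s\beta_{U,j}U}\mid D)$. If $\beta_{U,j}\ne0$, put $\vartheta_j=c_{U,j}/\beta_{U,j}\ne0$. Assumption 5B gives
\begin{equation}\label{eq:logW}
\log E(W\mid D)=c_{0,j}-\vartheta_j\beta_{A,j}^\top A+(c_{X,j}-\vartheta_j\beta_{X,j})^\top X+H_j(\vartheta_j\mid D).
\end{equation}
In particular, $H_j$ is finite for $s\le\max(0,\vartheta_j)$.

Suppose that both $\beta_{U,j}$ are nonzero, with $\vartheta_1\le\vartheta_2$. By \eqref{eq:H} and \eqref{eq:logW},
\[
H_2(\vartheta_1\mid D)\simeq H_1(\vartheta_1\mid D)\simeq H_2(\vartheta_2\mid D).
\]
Assumption 4* for the second model gives $\vartheta_1=\vartheta_2$. Subtracting the two versions of \eqref{eq:logW} now gives $\beta_{A,1}=\beta_{A,2}$.

If $\beta_{U,1}=0\ne\beta_{U,2}$, then $H_1(s\mid D)\simeq0$ for all real $s$. Thus $H_2(\vartheta_2\mid D)\simeq0$, which contradicts Assumption 4* with $b=0$. If both coefficients vanish, \eqref{eq:H} gives $\beta_{A,1}=\beta_{A,2}$ directly.

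\emph{(b)} Take $\phi=A$ and $\zeta=\eta-\beta_AA$. The function \eqref{eq:r} is analytic on $(0,\infty)$, so it is determined there by its values on $[0,1]$. Moreover,
\[
\logit r(t)=\logit r(0)-t\beta_A+\log E(e^{-t\zeta}\mid A=1)-\log E(e^{-t\zeta}\mid A=0).
\]
As $t\to\infty$, $-t^{-1}\log E(e^{-t\zeta}\mid A=a)$ tends to the essential infimum of $\zeta$ given $A=a$. This is finite because $\eta$ is bounded below. By positivity the two conditional laws of $\zeta$ have the same null sets, so the infima agree. Hence $\beta_A=-\lim_{t\to\infty}t^{-1}\logit r(t)$.

\emph{(c)} Let $A,Z,\epsilon$ be independent, with $A$ and $Z$ Bernoulli$(1/2)$, $P(\epsilon=1)=1/5$ and $P(\epsilon=-1)=4/5$. There is no $X$, and $C=1$. For a small $b>0$, let $T$ have hazard $2+bZ\epsilon$, and let $q(t)$ be the corresponding conditional density of $\overline T$. Consider two specifications with $\beta_U=b$:
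\begin{align*}
U&=-3A+Z\epsilon,&\beta_A&=3b,&P(W=1\mid D,U)&=\pi_1=2^{-U}/128;\\
U&=A+Z\epsilon,&\beta_A&=-b,&P(W=1\mid D,U)&=\pi_2=8^{U}/128.
\end{align*}
Here $W$ is binary. Both specifications satisfy Assumptions 1 and 5B and (LM), and both give $E(W\mid D)=8^A(17/10)^Z/128$. In each, $Z$ is a function of $(A,U)$, so Assumption 2 holds for any coupling of $W$ and $T$.

In the first model, take $W$ and $T$ conditionally independent. Put $\alpha_D(t)=E\{(\pi_1-\pi_2)q(t)\mid D\}$. This function integrates to zero, and it tends to zero uniformly as $b\to0$. In the second model, give $(\overline T,W)$ the conditional density $\pi_2q+\alpha_D$ at $W=1$ and $(1-\pi_2)q-\alpha_D$ at $W=0$. For small $b$ this is positive and has the required marginals. Averaging over $\epsilon$ shows that the two observed laws coincide. \qed

\section{Three lemmas}

We write $\|g\|=\sup_{[0,1]}|g|$ and $\|g\|_{C^1}=\|g\|+\|g'\|$. The letter $\kappa$ denotes a large constant that may change from line to line and does not depend on $n$ or on any polynomial degree. We use the following facts about Legendre polynomials:\cite{szego}
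\[
\int_0^1Q_iQ_j=\frac{\one(i=j)}{2j+1},\qquad\|Q_j\|=1,\qquad Q_j(t)=\sum_{i=0}^j\binom ji\binom{j+i}{i}(-t)^i,
\]
and the Christoffel--Darboux identity $K_m(t)=m\{Q_{m-1}(t)-Q_m(t)\}/(2t)$. In particular, the absolute values of the coefficients of $Q_j$ sum to at most $8^j$.

\begin{lemma}\label{lem:kernel}
We have $\int_0^1K_mg=g(0)$ for polynomials $g$ of degree less than $m$. Also $\|K_m\|=K_m(0)=\int_0^1K_m^2=m^2$ and $\int_0^1|K_m|=o(m)$. If $g$ is bounded and $g(0+)$ exists, then $m^{-2}\int_0^1K_m^2g\to g(0+)$.
\end{lemma}

\begin{proof}
The identities follow from orthogonality and $\|Q_j\|=Q_j(0)=1$. For fixed $a>0$, the Christoffel--Darboux identity gives
\[
m^{-2}\int_a^1K_m^2\le\frac1{4a^2}\left(\frac1{2m-1}+\frac1{2m+1}\right)\to0,
\]
which proves the last claim. Applying Cauchy--Schwarz on $[0,a]$ and on $[a,1]$ gives $\int|K_m|\le m\sqrt a+o(m)$, and $a$ is arbitrary.
\end{proof}

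\begin{lemma}\label{lem:ratio}
For $r,\widetilde r\in\mathcal F$ and positive integers $j,k$ with $j+k\le m$,
\begin{equation}\label{eq:bias}
|\mathcal B_m(\widetilde r-r)|\le\kappa m^3\left(e^{-j/\kappa}\|\widetilde r-r\|+\kappa^k/k!\right),
\end{equation}
where $\kappa$ depends only on $M$. For fixed $t_1\ge1$ and all $k\geq1$, with $\kappa$ depending also on $t_1$,
\begin{equation}\label{eq:extrapolate}
\sup_{|t|\le t_1}|\widetilde r(t)-r(t)|\le\kappa^k\left(\|\widetilde r-r\|+1/k!\right).
\end{equation}
\end{lemma}

\begin{proof}
Write $r=F/L$ and $\widetilde r=\widetilde F/\widetilde L$ as in the definition of $\mathcal F$. Then $\widetilde r-r=gq$, where $g=\widetilde FL-F\widetilde L$ and $q=1/(L\widetilde L)$. The function $g$ is the Laplace transform of a signed measure on $[-2M,2M]$ of total variation at most $2M$. Its Taylor polynomial $g_k$ of degree $k$ at zero therefore satisfies
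\[
\|g-g_k\|_{C^1}\le\kappa^k/k!,\qquad\|g_k\|\le\kappa\|\widetilde r-r\|+\kappa^k/k!.
\]
Markov's inequality for polynomials\cite{devore} gives $\|g_k'\|\le2k^2\|g_k\|$.

For $|x|\le2$ and $|y|\le1/M$ we have $\operatorname{Re}L(x+iy)\ge e^{-2M}\cos1$, and likewise for $\widetilde L$. Thus $q$ and $q'$ are analytic and bounded on a complex neighborhood of $[0,1]$, with neighborhood and bound depending only on $M$. Bernstein's theorem\cite{devore} states that such a function is uniformly within $\kappa e^{-j/\kappa}$ of a polynomial of degree less than $j$ on $[0,1]$. Applying it to $q'$ and integrating gives a polynomial $q_j$ of degree at most $j$ with $\|q-q_j\|_{C^1}\le\kappa e^{-j/\kappa}$.

By Lemma~\ref{lem:kernel}, $\mathcal B_m(g_kq_j)=0$ and $|\mathcal B_m(h)|\le(m+1)\|h'\|$ for any continuously differentiable $h$. Taking
\[
h=gq-g_kq_j=(g-g_k)q+g_k(q-q_j)
\]
proves \eqref{eq:bias}. On $[-t_1,t_1]$, $q$ is bounded and $|g-g_k|\le\kappa^k/k!$. Expanding $g_k$ in the $Q_i$ and using the bound on their coefficients gives $|g_k|\le\kappa^k\|g_k\|$ there. This proves \eqref{eq:extrapolate}.
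\end{proof}

\begin{lemma}\label{lem:size}
Let $k_+=\lceil(1+a_n)\ell_n\rceil$ and $k_-=\lfloor(1-a_n)\ell_n\rfloor$. For every fixed $\kappa\geq1$, $\sqrt n\,\kappa^{k_+}/k_+!\to0$ and $\kappa^{k_-}k_-!/\sqrt n\to0$.
\end{lemma}

\begin{proof}
We have $\log k_\pm=\log\log n+O(\log\log\log n)$. Stirling's formula gives $\log k_\pm!=\frac12\{1\pm a_n+o(a_n)\}\log n$. Finally, $k_\pm\log\kappa=o(a_n\log n)$ and $a_n\log n\to\infty$.
\end{proof}

\section{Proof of Result 3}

All bounds below are uniform in the sense of the statement. The process $R(t)/G(t\mid D)$ is a product of two bounded monotone processes. The bracketing maximal inequality\cite{vdv} and Assumption 7 therefore give
\[
\|\widehat S-S\|+\|\widehat r-r\|=O_P(n^{-1/2}).
\]
The coordinates of $r$ belong to $\mathcal F$, so $\|\widetilde r-r\|\le2\|\widehat r-r\|+n^{-1/2}=O_P(n^{-1/2})$.

Let $\xi_i$ be $\widehat\xi_i$ with $r,G,S$ in place of their estimators. Uniformly in $i$, $\widehat\xi_i-\xi_i=\Delta_iK_m(T_i^*)\,O_P(n^{-1/2})$. The density of $T$ is bounded, so Lemma~\ref{lem:kernel} gives
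\begin{equation}\label{eq:plugin}
\frac1n\sum_i(\widehat\xi_i-\xi_i)=O_P\left(n^{-1/2}\int|K_m|\right)=o_P(m/\sqrt n).
\end{equation}
By Assumption 3 and \eqref{eq:r},
\[
E\xi=\int_0^1K_m(t)\frac{E[\{\phi-r(t)\}\{\beta_0(t)+\eta\}e^{-t\eta}]}{E(e^{-t\eta})}\,dt=-\int_0^1K_mr'=\psi-\mathcal B_m(r).
\]
Consequently,
\[
\widehat\psi-\psi=\frac1n\sum_i(\xi_i-E\xi)+\mathcal B_m(\widetilde r-r)+o_P(m/\sqrt n).
\]
Apply \eqref{eq:bias} with $k=k_+$ and $j=m-k_+\ge a_n\ell_n-1$. Then $m^3e^{-j/\kappa}\to0$, and Lemma~\ref{lem:size} shows that $\mathcal B_m(\widetilde r-r)=o_P(n^{-1/2})$. Omitting Step 3 amounts to taking $\widetilde r=0\in\mathcal F$. In that case \eqref{eq:bias} with $j=k=\lfloor m/2\rfloor$ gives the same bound when $m/\log n\to\infty$.

Since $\widehat\Gamma-\Gamma=O_P(n^{-1/2})$, we obtain
\[
\frac{\sqrt n}{m}(\widehat\theta-\theta)=\Gamma^{-1}\frac1{m\sqrt n}\sum_i(\xi_i-E\xi)+o_P(1).
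\]
Direct calculation gives $E\xi^{\otimes2}=m^2\Omega_m$, while $E\xi=o(m)$. The matrices $\Omega(t)$ are bounded, and $\Omega(t)\succeq M^{-1}e^{-M}\Var(\phi)$. For a unit vector $v$, Cauchy--Schwarz gives $\Var(v^\top\phi)\ge\|\Gamma^\top v\|^2/M\ge M^{-3}$. Thus $\sigma_m$ is bounded away from zero and infinity. Each $\xi_i/(m\sqrt n)$ is bounded by $\kappa m/\sqrt n\to0$, so Lindeberg's theorem gives the normal limit along any sequence of admissible laws.

Finally, the entries of $(nm^2)^{-1}\sum_i\xi_i^{\otimes2}$ have variance $O(m^2/n)$, and $(nm^2)^{-1}\sum_i\|\widehat\xi_i-\xi_i\|^2=O_P(1/n)$. The variance estimator is therefore consistent. \qed

\section{Proof of Result 4}

Put $\sigma^2=\e^\top I^{-1}\e$.

\subsection{Upper bound}

Take $\phi=\phi^*$. Under $P_0$ we have $E\phi^*=0$, $\Gamma=I$ and $\Omega(0+)=E(\lambda_D\phi^{*\otimes2})=I$. For small $\varepsilon$, Assumptions 6 and 7 hold uniformly on $\mathcal N_\varepsilon$. As $\varepsilon\to0$, $\Gamma$ and $\Omega(\cdot)$ converge uniformly to their values at $P_0$. By Lemma~\ref{lem:kernel}, $\sup_{\mathcal N_\varepsilon}|\sigma_m^2-\sigma^2|$ tends to zero as $n\to\infty$ and then $\varepsilon\to0$. Since $m/\ell_n\to1$, Result 3 gives the upper bound in \eqref{eq:lam}, with $\limsup$.

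\subsection{Lower bound}

We perturb $\theta$ and alter the distribution of $U$ so that the perturbation is visible essentially only near $t=0$. We then alter the dependence between $W$ and $T$ so that $W$ carries no further information about it.

An affine change of $U$ leaves $\theta$ unchanged, so we may take the interval in Assumption 8(ii) to be $[0,1]$. Fix a real $\tau$ and let
\[
k=k_-,\qquad\delta=\tau\ell_n/\sqrt n,\qquad v=I^{-1}\e,\qquad s(u,d)=v^\top\{E(V\mid U=u,D=d)-\bar\mu\}.
\]
Write $s_d=\int s(u,d)f_d(u)\,du=v^\top(\mu_d-\bar\mu)$ and $d=(a,z,x)$. The function $s$ is affine in $(a,u,x)$. We add $\delta s(U,D)$ to the hazard and keep $(c_0,c_U,c_X)$ fixed. For large $n$ this preserves Assumption 1, and it changes $\theta$ to $\theta+\delta v$. Tildes denote quantities under the new law.

\medskip\noindent\emph{Step 1: the distribution of $U$.}
Let $J(t)=k^{-2}\int_0^tK_k$. This is a polynomial of degree $k$ with coefficients bounded by $8^k$. By Lemma~\ref{lem:kernel}, $J(0)=0$, $J'(0)=1$ and $\|J\|=o(1/k)$. Define
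\[
F_d(t)=t\int s(u,d)e^{-t\beta_Uu}f_d(u)\,du-s_dJ(t).
\]
Then $F_d(0)=F_d'(0)=0$, and $|F_d^{(i)}(0)|\le\kappa^kk!$ for $i\le2k$. Let $h_d$ vanish outside $[0,1]$, and on $[0,1]$ let it be the polynomial of degree at most $2k$ with
\[
\int_0^1u^ih_d(u)\,du=(-\beta_U)^{-i}F_d^{(i)}(0),\qquad0\le i\le2k.
\]
In particular, $\int h_d=\int uh_d=0$. Writing $h_d=\sum_{j\le2k}(2j+1)(\int h_dQ_j)Q_j$ and using the bound on the coefficients of $Q_j$ gives $\|h_d\|\le\kappa^kk!$. By Lemma~\ref{lem:size}, $\|\delta h_d\|\to0$. Hence for large $n$,
\[
\widetilde f_d=f_d+\delta h_d
\]
is a probability density with the same support and the same mean as $f_d$.

\medskip\noindent\emph{Step 2: the distribution of $\overline T$.}
The function $\int e^{-t\beta_Uu}h_d(u)\,du-F_d(t)$ and its first $2k$ derivatives vanish at zero. Its derivative of order $2k+1$ is at most $\kappa^kk!$ in absolute value on $[0,1]$. By Taylor's theorem its $C^1$ norm is at most $\kappa^kk!/(2k)!\le\kappa^k/k!$.

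Put $\omega_d(t)=\exp\{-B_0(t)-t(\beta_A^\top a+\beta_X^\top x)\}$, and let $S_d$ be the survival function given $D=d$. Expanding the exponential in $\delta$ gives, in $C^1$ norm,
\begin{align*}
\widetilde S_d(t)&=\omega_d(t)\int e^{-t\beta_Uu-t\delta s(u,d)}\{f_d(u)+\delta h_d(u)\}\,du\\
&=S_d(t)-\delta s_d\omega_d(t)J(t)+O\left(|\delta|\kappa^k/k!+\delta^2\kappa^kk!\right).
\end{align*}
The remainder is $o(n^{-1/2})$ by Lemma~\ref{lem:size}, and $\delta\|J\|=o(n^{-1/2})$. The density $p_d$ of $\overline T$ given $D=d$ is bounded away from zero. Differentiating for $t<1$ and evaluating at $t=1$, we find that, uniformly in $t$,
\begin{equation}\label{eq:score}
b_d(t):=\frac{\widetilde p_d(t)}{p_d(t)}-1=\frac{\tau\zeta_n(d,t)+o(1)}{\sqrt n},\qquad
\zeta_n(d,t)=\frac{\ell_ns_d\omega_d(t)K_k(t)}{k^2p_d(t)}\one(t<1).
\end{equation}
We have $\ell_n/k\to1$, $\omega_d(0)=1$ and $p_d(0+)=\lambda_d$. Lemma~\ref{lem:kernel} therefore gives
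\begin{equation}\label{eq:information}
\sup|\zeta_n|=O(k),\qquad\int|\zeta_n(d,t)|\,dt\to0,\qquad E\zeta_n(D,\overline T)^2\to E(s_D^2/\lambda_D)=v^\top Iv=\sigma^2.
\end{equation}

\medskip\noindent\emph{Step 3: a target for the joint distribution.}
Let $p_d(t,w)$ be the density of $(\overline T,W)$ given $D=d$, and $p_d^W(w)$ its $W$-marginal. From now on, integrals in $t$ include the mass at $1$, and integrals in $w$ are with respect to $\nu$. Put $y_d(w)=\int p_d(t,w)b_d(t)\,dt$. Then $\int y_d=0$, and $\sup|y_d|=o(n^{-1/2})$ by \eqref{eq:score} and \eqref{eq:information}. Define
\[
\widetilde p_d(t,w)=p_d(t,w)\{1+b_d(t)\}-p_d(t)y_d(w).
\]
Its marginals are $\widetilde p_d(t)$ and $p_d^W(w)$. By Assumption 8(iii), uniformly in $(t,w)$,
\begin{equation}\label{eq:lr}
\widetilde p_d(t,w)/p_d(t,w)=1+n^{-1/2}\{\tau\zeta_n(d,t)+o(1)\}.
\end{equation}

\medskip\noindent\emph{Step 4: the target belongs to the model.}
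The $f_d$ are linearly independent and $\widetilde f_d\to f_d$ uniformly. Inverting the Gram matrix of the $\widetilde f_d$ yields uniformly bounded functions $g_d$ with $\int g_d\widetilde f_{d'}=\one(d=d')$.

Under $P_0$, let $\pi(w\mid u,x)$ and $q(t\mid u,a,x)$ be the conditional densities of $W$ and $\overline T$. By Assumption 2 their joint density is $\pi q+\chi(t,w\mid u,a,x)$, where both marginals of $\chi$ vanish. First set
\[
\alpha_d(w)=-\delta\int\pi(w\mid u,x)h_d(u)\,du,\qquad
\widetilde\pi(w\mid u,x)=\pi(w\mid u,x)+\sum_{d'}\alpha_{d'}(w)g_{d'}(u).
\]
Because $\int h_d=\int uh_d=0$, Assumption 5A gives $\int\alpha_d=\int w\alpha_d=0$. Hence $\widetilde\pi$ integrates to one and has the same mean as $\pi$. Also $\widetilde\pi\to\pi$ uniformly, and $\int\widetilde\pi\widetilde f_d\,du=p_d^W$.

Next let $\widetilde q$ be the conditional density of $\overline T$ under the perturbed hazard, and set
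\[
\alpha_d^*(t,w)=\widetilde p_d(t,w)-\int(\widetilde\pi\widetilde q+\chi)\widetilde f_d\,du .
\]
Both marginals of $\alpha_d^*$ vanish, and $\alpha_d^*\to0$ uniformly. Define the new density of $(\overline T,W)$ given $(D,U)$ to be
\[
\widetilde\pi(w\mid u,x)\,\widetilde q(t\mid u,a,x)+\chi(t,w\mid u,a,x)+\sum_{d'}\alpha_{d'}^*(t,w)g_{d'}(u).
\]
It converges uniformly to the original density, so it is positive for large $n$. Its marginals are $\widetilde q$ and $\widetilde\pi$, so Assumptions 1 and 5A hold. It does not depend on $z$, and $\widetilde\pi$ does not depend on $a$, so Assumption 2 holds; beyond time $1$, we give $T$ an independent residual lifetime. Its integral against $\widetilde f_d$ is $\widetilde p_d(t,w)$.

Keep the law of $(D,C)$, with $C$ independent of the other variables given $D$. We obtain a law $P_{n,\tau}$ that has the same $E(U\mid D)$ as $P_0$ and belongs to $\mathcal N_\varepsilon$ for all large $n$.

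\medskip\noindent\emph{Step 5: local asymptotic normality.}
The censored data can be simulated from $(D,\overline T,W)$ without knowing $\tau$. It therefore suffices to bound the risk of randomized estimators based on $(D,\overline T,W)$. The ratio \eqref{eq:lr} has mean one under $P_0$. By \eqref{eq:information}, a second-order expansion of the logarithm and Lindeberg's theorem, the log-likelihood ratio of the sample equals
\[
\tau Y_n-\tau^2\sigma^2/2+o_{P_0}(1),\qquad
Y_n=n^{-1/2}\sum_i\{\zeta_n(D_i,\overline T_i)-E\zeta_n\}\xrightarrow{d}N(0,\sigma^2).
\]
Moreover, $(\sqrt n/\ell_n)\,\e^\top\{\theta(P_{n,\tau})-\theta(P_0)\}=\tau\sigma^2$. Under these two conditions, the H\'ajek--Le Cam theorem (Theorem 3.11.5 of van der Vaart and Wellner\cite{vdv}) states that every sequence of estimators satisfies
\[
\sup_{\mathcal T}\ \liminf_n\ \max_{\tau\in\mathcal T}E_{P_{n,\tau}}\,l\left[\frac{\sqrt n}{\ell_n}\e^\top\{\widehat\theta-\theta(P_{n,\tau})\}\right]\ge E\,l\{N(0,\sigma^2)\},
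\]
where $\mathcal T$ ranges over finite subsets of $\mathbb R$. Each such finite family of laws eventually lies in $\mathcal N_\varepsilon$. This proves the lower bound for every $\varepsilon>0$, including its restricted form. \qed

\section{Proofs of the results in Section~\ref{sec:other}}\label{app:other}

\subsection{Proof of Result 5}

\emph{(a)} The proof of Result 3, applied to $T$ and to $W$, shows that $\psi$ and $\Cov(\phi,\eta_W)$ are each estimated with error $O_P(\ell_n/\sqrt n)$. The claim follows because $\Gamma$ is invertible.

\emph{(b)} Let $\Psi(\theta')$ be the left side of \eqref{eq:timechange} at $\theta'=(\beta_A',\rho',\theta_X')$, and take $t_0\le1/M$. Its first term is the mean of $\phi$ under weights proportional to $\exp\{-t_0(\eta-\beta_A'^\top A-\theta_X'^\top X)\}$. Its second term is the mean under weights proportional to $\exp(-t_0\rho'\eta_W)$. The weights agree at $\theta'=\theta$, so $\Psi(\theta)=0$.

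Differentiating these weighted means shows that the Jacobian of $\Psi$ is $t_0\{\Gamma+O(t_0)\}$, uniformly on the convex set $\Theta$. For small $t_0$ we therefore have $\|\Psi(\theta')\|\ge t_0\|\theta'-\theta\|/(2M)$ on $\Theta$. The sample version of $\Psi$ has uniform error $O_P(n^{-1/2})$: its first term is a ratio of averages over smooth bounded parametric classes, and $\|\widehat r_W-r_W\|=O_P(n^{-1/2})$. Thus $\Psi=O_P(n^{-1/2})$ at any point that minimizes the sample criterion to within $n^{-1/2}$, and the claim follows.

\emph{(c)} Assumption 5B gives $E(We^{\alpha_A^\top A+\alpha_X^\top X}\mid D,U)=e^{c_0+\vartheta\eta}$, which proves \eqref{eq:loglinear}. On the compact set, the first term of \eqref{eq:loglinear} is estimated with uniform error $O_P(n^{-1/2})$. As in the proof of Result 3, $\|\widetilde r-r\|=O_P(n^{-1/2})$. By \eqref{eq:extrapolate} with $k=k_+$ and Lemma~\ref{lem:size}, the second term is estimated with uniform error $O_P(\kappa^{k_+}n^{-1/2})$, and $\kappa^{k_+}=n^{o(1)}$. By uniqueness, compactness and the rank condition, the norm of the left side of \eqref{eq:loglinear} is at least a constant times the distance to the true parameter. We conclude as in (b), using $\vartheta\ne0$. \qed

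\subsection{Proof of Result 6}

Let $d\mathcal E=dN-\theta^\top d\mathcal V-R(\beta_0-\rho c_0)\,dt$. Under (CR), the terms in $U$ cancel from the intensity of $N-\rho N_W$. Hence $\mathcal E$ is a martingale for the filtration generated by the event and censoring histories together with $D$ or $(D,U)$, according to the censoring assumption. In the first of these filtrations, $U$ is replaced in both intensities by $E\{U\mid D,\min(T,W)\ge t\}$. Under (ND),
\[
d\mathcal E=\{dN-R(\beta_0+\eta)\,dt\}-\rho R\{W-E(W\mid D,U)\}\,dt .
\]
The first term is a martingale increment, and the second has mean zero given $(D,U)$. In both settings, $E(d\mathcal E\mid D)=0$.

Let $\bar\phi_\infty(t)=E\{\phi\mid R(t)=1\}$, the uniform limit of $\bar\phi$. Since $\sum_i(\phi_i-\bar\phi)R_i=0$,
\[
\frac1{\sqrt n}\sum_i\int_0^{t_0}(\phi_i-\bar\phi)(dN_i-\theta^\top d\mathcal V_i)
=\frac1{\sqrt n}\sum_i\int_0^{t_0}(\phi_i-\bar\phi_\infty)\,d\mathcal E_i
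-\int_0^{t_0}(\bar\phi-\bar\phi_\infty)\frac{\sum_id\mathcal E_i}{\sqrt n}.
\]
The first term on the right is a normalized sum of bounded independent vectors with mean zero, so it is asymptotically normal. The martingale part of the second term has predictable variation $o_P(1)$. Its remaining part, present under (ND), is at most
\[
|\rho|\,\|\bar\phi-\bar\phi_\infty\|\int_0^{t_0}\Big|n^{-1/2}\sum_iR_i(t)\{W_i-E(W_i\mid D_i,U_i)\}\Big|\,dt=o_P(1).
\]

Finally, $n^{-1}$ times the matrix in the definition of $\check\theta$ converges to $E\int_0^{t_0}(\phi-\bar\phi_\infty)\,d\mathcal V^\top$. As $t\downarrow0$, $R(t)\to1$ almost surely. By bounded convergence this limit is $t_0\{\Gamma+o(1)\}$ as $t_0\downarrow0$, so it is invertible for small $t_0$. Slutsky's theorem completes the proof. \qed

\end{document}
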